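# A SHORT PROOF OF THE HJB CHARACTERIZATION FOR SINGULARLY CONTROLLED DIFFUSIONS WITH STATE CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

A diffusion with Lipschitz, possibly degenerate, coefficients is to be kept in a compact convex set at minimal discounted cost. The control is locally of bounded variation, its increments lie in a convex cone, and its price may have either sign. Atar, Budhiraja and Williams proved that (i) the value function is a constrained viscosity solution of the associated HJB equation, and (ii) it is the only one exactly when the Hamiltonian of the gradient constraint takes a negative value.

We give a short proof of both statements under the same hypotheses. It rests on one fact: every viscosity subsolution is a uniform limit, up to the boundary, of classical subsolutions. This fact replaces both the conditioning half of the dynamic programming principle and the comparison argument based on the Crandall–Ishii lemma.

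**1. Introduction.** Let $\mathcal W\subset\mathbb R^d$ be compact and convex with nonempty interior, let $\mathcal U\subset\mathbb R^p$ be a closed convex cone, and let $G$ be a $d\times p$ matrix. A control $U$ with increments in $\mathcal U$ must keep the state

$$W_t=w_0+\int_0^t\vartheta(W_s)\,ds+\int_0^t\sigma(W_s)\,dZ_s+GU_t,\qquad t\ge0, \tag{1.1}$$

in $\mathcal W$. Here $Z$ is a $k$-dimensional Brownian motion, and $\vartheta,\sigma$ are Lipschitz on $\mathcal W$. For given $g\in C(\mathcal W)$, $\kappa\in\mathbb R^p$ and $\alpha>0$, the cost accumulated by time $t$ is

$$Y_t=\int_0^te^{-\alpha s}g(W_s)\,ds+\int_{[0,t]}e^{-\alpha s}\,d(\kappa\cdot U_s),$$

and the value $V(w_0)$ is the infimum of $J(w_0,U)=\mathbb E[\lim_{t\to\infty}Y_t]$. Put $\mathcal U_1=\{u\in\mathcal U:|Gu|=1\}$ and

$$\mathcal H(q)=\sup_{u\in\mathcal U_1}\{-Gu\cdot q-\kappa\cdot u\}.$$

The standing assumptions are

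$$G\mathcal U=\mathbb R^d\qquad\text{and}\qquad\mathcal H(q)<\infty\ \text{ for some }q\in\mathbb R^d. \tag{1.2}$$

With $\mathcal Lf=-\frac12\operatorname{trace}(\sigma\sigma'D^2f)-\vartheta\cdot Df$, the HJB equation is

$$((\mathcal L+\alpha)v-g)\vee\mathcal H(Dv)=0. \tag{1.3}$$

The main theorem of Atar, Budhiraja and Williams ([2], Theorem 2.1) says that $V$ solves (1.3) with the state constraint boundary condition of Soner [14], and that the solution is unique if and only if

$$\inf_{q\in\mathbb R^d}\mathcal H(q)<0. \tag{1.4}$$

A related problem with nonnegative costs had been treated in [1]. Our purpose is to give a simpler proof of the theorem of [2].

The original proof has four main parts. The improper integral in the cost is handled by a pathwise argument from [9]. Finiteness of $V$ comes from reflected diffusions. Solvability is derived from a dynamic programming principle (DPP) at stopping times, proved on a canonical path space with regular conditional probabilities. Uniqueness is obtained by doubling variables and applying the Crandall–Ishii lemma ([7], Theorem 3.2). Later methods weaken or avoid the DPP. The weak DPP of [4] is applied to singular control in [15], and the stochastic Perron method of [3] is applied to state constraints in [13]. Both methods rely on a separate comparison theorem to characterize the value function.

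We argue as follows. By Itô's formula, classical subsolutions lie below $V$, and the same computation shows that the cost is well defined. By Proposition 3.1, every viscosity subsolution is a uniform limit of classical ones, so it too lies below $V$. A single explicit control shows that $V$ is itself a subsolution. Being the largest one, it is automatically a supersolution up to the boundary. For uniqueness, the classical approximations of $V$ serve directly as test functions. All that remains of the DPP is one inequality, for one control, at a deterministic time.

Apart from basic convexity and Itô calculus, including solvability of equations with Lipschitz coefficients, we use only the following classical result. It is also an ingredient of the proof of the Crandall–Ishii lemma in [7].

ALEXANDROV'S THEOREM ([7], Theorem A.2). *Let $\phi:\mathbb R^d\to\mathbb R$ be such that $\phi+\frac m2|\cdot|^2$ is convex for some $m$. Then for almost every $x$ there are a vector $q$ and a symmetric matrix $X$ with*

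$$\phi(x+\xi)=\phi(x)+q\cdot\xi+\tfrac12\xi\cdot X\xi+o(|\xi|^2)\qquad\text{as }\xi\to0. \tag{1.5}$$

The ideas that we combine have precedents. Fleming and Vermes [8] represented value functions as envelopes of smooth subsolutions, and Święch [16] applied Itô's formula to regularized viscosity solutions. Maximal subsolutions and dilation of the domain are used for first-order state constraint problems by Capuzzo-Dolcetta and Lions [5]. The step from maximality to the supersolution property is the bump argument of Ishii [10].

Proposition 3.1 is closest to the work of Ishii [11] and Krylov [12]. The obstacle is that mollification does not commute with a variable, degenerate diffusion matrix; see [6] for a recent discussion. Ishii uses sup-convolution to pass from viscosity to distribution subsolutions. Krylov mollifies the solution of an auxiliary problem with "shaken" coefficients. We use the observation that a suitably scaled sup-convolution already satisfies the shaken inequality up to a small error, so that no auxiliary problem has to be solved.

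Some elementary steps are kept from [2] and are proved again here. They are (2.1), the map $\varpi$, inequality (2.4) and its consequences, the jump to a grid in Lemma 4.1, the use of a strict subsolution, and the necessity of (1.4). We do not treat the comparison theorem for more general domains and Hamiltonians that is also proved in [2].

Section 2 contains the definitions, the basic properties of $V$ and the statement of the theorem. The approximation result occupies Section 3. Sections 4 and 5 deal with solvability and uniqueness.

We write $B_r(x)$ for an open ball, $\mathcal W^o$ for the interior of $\mathcal W$, and $\sigma_1,\dots,\sigma_k$ for the columns of $\sigma$. We abbreviate

$$\mathcal Ff=(\mathcal L+\alpha)f-g.$$

The letter $c$ denotes a positive constant that may change from line to line.

**2. Setting and main result.**

DEFINITION 2.1. An *admissible control* for $w_0\in\mathcal W$ consists of a filtered probability space $(\Omega,\mathcal G,\{\mathcal G_t\},\mathbb P)$, a standard $\{\mathcal G_t\}$-Brownian motion $Z$, and adapted processes $W,U$, right continuous with left limits, such that almost surely:

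(i) equation (1.1) holds and $W_t\in\mathcal W$ for all $t\geq 0$;

(ii) $U$ is locally of bounded variation, $U_0\in\mathcal U$, and $U_t-U_s\in\mathcal U$ for $s<t$.

We then write $U\in\mathcal A(w_0)$. By convention $U_{0-}=0$ and $W_{0-}=w_0$, so that a jump at time zero is charged.

Since $\mathcal H$ is a supremum of 1-Lipschitz affine functions, (1.2) makes it finite, convex and continuous. Moreover,

$$-Gu\cdot q-\kappa\cdot u\le\mathcal H(q)|Gu|,\qquad u\in\mathcal U,\ q\in\mathbb R^d. \tag{2.1}$$

For $Gu\ne0$ this follows by scaling. For $Gu=0$, apply it to $u+\varepsilon\bar u$ with $\bar u\in\mathcal U_1$ and let $\varepsilon\downarrow0$.

Choose $u_i^\pm\in\mathcal U$ with $Gu_i^\pm=\pm e_i$, where $e_1,\dots,e_d$ is the standard basis, and set $\varpi(x)=\sum_i(x_i^+u_i^++x_i^-u_i^-)$. Then $\varpi:\mathbb R^d\to\mathcal U$ is continuous and, for some constant $c_0$,

$$G\varpi(x)=x,\qquad|\kappa\cdot\varpi(x)|\le c_0|x|. \tag{2.2}$$

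Call $f\in C^2(\mathbb R^d)$ a *classical subsolution* if $\mathcal Ff\le0$ and $\mathcal H(Df)\le0$ everywhere on $\mathcal W$.

LEMMA 2.1. *There is $q_0$ with $\mathcal H(q_0)\le0$. Consequently, $x\mapsto q_0\cdot x-c$ is a classical subsolution for large $c$.*

PROOF. Let $h(x)=\inf\{\kappa\cdot u:u\in\mathcal U,\ Gu=x\}$. By (2.1) and (2.2), $-\mathcal H(0)|x|\le h(x)\le c_0|x|$. Thus $h$ is a finite convex function with $h(0)=0$. Let $-q_0$ be a subgradient of $h$ at $0$. Then $\kappa\cdot u\ge h(Gu)\ge-q_0\cdot Gu$ for all $u\in\mathcal U$. □

For $U\in\mathcal A(w_0)$ and $f\in C^2(\mathbb R^d)$, Itô's formula can be written as

$$Y_t+e^{-\alpha t}f(W_t)=f(w_0)-\int_0^te^{-\alpha s}\mathcal Ff(W_s)\,ds+A_t+M_t. \tag{2.3}$$

Here $M_t=\int_0^te^{-\alpha s}Df(W_s)\cdot\sigma(W_s)\,dZ_s$ is an $L^2$-bounded martingale, and

$$A_t=\int_{[0,t]}e^{-\alpha s}(\kappa+G'Q_s)\cdot dU_s,\qquad Q_s=\int_0^1Df\big((1-\theta)W_{s-}+\theta W_s\big)\,d\theta.$$

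The jump terms are included in $A$, because $f(W_s)-f(W_{s-})=Q_s\cdot G(U_s-U_{s-})$.

LEMMA 2.2. *For $U\in\mathcal A(w_0)$, the limit $Y_\infty=\lim_{t\to\infty}Y_t$ exists a.s. in $(-\infty,\infty]$, and $J(w_0,U)=\mathbb EY_\infty$ is well defined. Every classical subsolution $f$ satisfies $f(w_0)\le J(w_0,U)$.*

PROOF. Let $f$ be a classical subsolution; one exists by Lemma 2.1. Convexity of $\mathcal W$ and $\mathcal H$ gives $\mathcal H(Q_s)\le0$. Hence $(\kappa+G'Q_s)\cdot u\ge0$ for all $u\in\mathcal U$, by (2.1).

The cone $\mathcal U$ is an intersection of countably many half-spaces $\{u:e\cdot u\ge0\}$, and for each of them the measure $e\cdot dU$ is nonnegative. So the density of $dU$ with respect to its total variation measure lies in $\mathcal U$ almost everywhere. It follows that $A$ is nonnegative and nondecreasing. The same is true of $-\int_0^te^{-\alpha s}\mathcal Ff(W_s)\,ds$.

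Letting $t\to\infty$ in (2.3), we see that $Y_\infty$ exists and $Y_\infty\ge f(w_0)+M_\infty$. Since $M_\infty$ is integrable with mean zero, the lemma follows. □

Thus $V(w_0)=\inf_{U\in\mathcal A(w_0)}J(w_0,U)$ is bounded below.

We next construct the one explicit control that we need. Fix a closed ball $B=\overline{B_r(x)}\subset\mathcal W^o$. Start at $x$ and follow the uncontrolled equation, with $\vartheta,\sigma$ extended to Lipschitz functions on $\mathbb R^d$. Whenever the state reaches a point $y\in\partial B$, let $U$ jump by $\varpi(x-y)$, which returns the state to $x$. We call this the *reset control in $B$*.

Let $\tau_n$ be the $n$th jump time and $N_t$ the number of jumps by time $t$. Each jump lowers $|W-x|^2$ by $r^2$, so Itô's formula gives

$$0\le\mathbb E|W_{t\wedge\tau_n}-x|^2\le ct-r^2\,\mathbb E[N_t\wedge n].$$

Hence $\mathbb EN_t\le ct/r^2$. Therefore $\tau_n\to\infty$ a.s., and the reset control belongs to $\mathcal A(x)$. Its cost is finite, since each jump costs at most $c_0r$ and $\mathbb E\sum_ne^{-\alpha\tau_n}=\alpha\int_0^\infty e^{-\alpha t}\,\mathbb EN_t\,dt<\infty$.

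PROPOSITION 2.1. *The function $V$ is finite and $c_0$-Lipschitz on $\mathcal W$, and*

$$V(x)\le\kappa\cdot u+V(x+Gu)\qquad\text{whenever }u\in\mathcal U\text{ and }x,\,x+Gu\in\mathcal W. \tag{2.4}$$

PROOF. If $U\in\mathcal A(x+Gu)$, then $u+U\in\mathcal A(x)$, with the same state process and additional cost $\kappa\cdot u$. This proves (2.4). Taking $u=\varpi(y-x)$ gives $V(x)\le V(y)+c_0|x-y|$ for all $x,y\in\mathcal W$. The reset control shows that $V(y)<\infty$ at interior points $y$, and the claims follow. □

DEFINITION 2.2. Let $v\in C(\mathcal W)$, and consider the quantity

$$\big(\mathcal L\varphi(x)+\alpha v(x)-g(x)\big)\vee\mathcal H(D\varphi(x)). \tag{2.5}$$

(i) $v$ is a *subsolution* if (2.5) is nonpositive whenever $\varphi\in C^2(\mathcal W^o)$ and $v-\varphi$ attains its maximum over $\mathcal W^o$ at $x$.

(ii) $v$ is a *supersolution* if (2.5) is nonnegative whenever $\varphi\in C^2(\mathcal W)$ and $v-\varphi$ attains its minimum over $\mathcal W$ at $x$. Boundary points $x$ are included.

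(iii) $v$ is a *constrained viscosity solution* of (1.3) if it is both.

The inequality in (i) then also holds for any $\varphi$ that is $C^2$ near $x\in\mathcal W^o$ and satisfies $\varphi\ge v$ near $x$, with equality at $x$. To see this, test with $\chi\varphi+(1-\chi)\max v$, where $0\le\chi\le1$ is a smooth cutoff of small support that equals $1$ near $x$.

THEOREM 2.1 ([2]). *Assume (1.2).*

(i) *The value function $V$ is a constrained viscosity solution of (1.3).*

(ii) *There is no other constrained viscosity solution if and only if (1.4) holds.*

Part (i) is proved in Propositions 4.1 and 4.2, and part (ii) in Section 5.

**3. Approximation by classical subsolutions.** This section uses neither the control problem nor condition (1.4).

PROPOSITION 3.1. *Every subsolution $v$ is a uniform limit on $\mathcal W$ of classical subsolutions.*

PROOF. Translate coordinates so that $B_a(0)\subset\mathcal W$ for some $a>0$. For $0<r<a/6$, put

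$$\delta=r+\max_{x,y\in\mathcal W,\ |x-y|\le r}\big\{|v(x)-v(y)|+|g(x)-g(y)|\big\},\qquad m=\frac{2\delta}{r^2},\qquad\lambda=1-\frac{3r}a.$$

Then $\delta\to0$ as $r\to0$. Constants $c$ in this proof depend only on $v$, $a$ and the data. Convexity of $\mathcal W$ gives

$$B_{3r}(\lambda z)=\lambda z+(1-\lambda)B_a(0)\subset\mathcal W^o,\qquad z\in\mathcal W, \tag{3.1}$$

and, on cutting a segment into pieces of length at most $r$,

$$|v(x)-v(y)|+|g(x)-g(y)|\le\delta\,(1+|x-y|/r),\qquad x,y\in\mathcal W. \tag{3.2}$$

Let $\rho$ be a smooth probability density supported in $B_r(0)$, and define on $\mathbb R^d$

$$\hat v(x)=\max_{y\in\mathcal W}\Big\{v(y)-\frac m2|x-y|^2\Big\},\qquad f(z)=\frac1\lambda\int\hat v(x)\rho(\lambda z-x)\,dx.$$

The function $\hat v+\frac m2|\cdot|^2$ is a maximum of affine functions, hence convex, and $f$ is smooth. We show that, on $\mathcal W$,

$$|f-v|\le c\delta,\qquad\mathcal H(Df)\le0,\qquad\mathcal Ff\le c\delta. \tag{3.3}$$

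This suffices, since $f-c\delta/\alpha$ is then a classical subsolution that tends uniformly to $v$ as $r\to0$. Fix $z\in\mathcal W$.

*Step 1: locating the maximizer.* Let $x\in B_r(\lambda z)$, and let $y$ attain the maximum in $\hat v(x)$. Since $x\in\mathcal W$, we have $v(x)\le\hat v(x)\le v(y)$. With $s=|x-y|/r$, the first of these inequalities and (3.2) give

$$\delta s^2\le v(y)-v(x)\le\delta(1+s).$$

Thus $|x-y|<2r$, and $y\in\mathcal W^o$ by (3.1). Both $x$ and $y$ are within $cr$ of $z$, so $|\hat v(x)-v(z)|\le c\delta$ by (3.2). Averaging in $x$ and using $\lambda^{-1}-1\le cr$ yields the first bound in (3.3).

*Step 2: freezing the coefficients at $z$.* Suppose in addition that $\hat v$ has an expansion (1.5) at $x$, with coefficients $q=q(x)$ and $X=X(x)$. By Alexandrov's theorem, this is so for almost every $x$. The paraboloid $v(y)-\frac m2|\cdot-y|^2$ touches $\hat v$ from below at $x$. Hence

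$$q=m(y-x),\qquad X\ge-mI.$$

For $\eta\in\mathbb R^d$, let

$$P(\eta)=\min_{\xi\in\mathbb R^d}\big\{\xi\cdot(X+rI)\xi+m|\eta-\xi|^2\big\}. \tag{3.4}$$

The matrix $X+(r+m)I$ is positive definite, so the minimum is attained at $\xi=m(X+(r+m)I)^{-1}\eta$. This is linear in $\eta$, and so $P$ is a quadratic form. For small $\eta$ and this $\xi$, the definition of $\hat v$ and (1.5) give

$$\begin{aligned}v(y+\eta)&\le\hat v(x+\xi)+\frac m2|y-x+\eta-\xi|^2\\&\le\hat v(x)+q\cdot\xi+\frac12\xi\cdot(X+rI)\xi+\frac m2|y-x|^2+q\cdot(\eta-\xi)+\frac m2|\eta-\xi|^2\\&=v(y)+q\cdot\eta+\frac12P(\eta).\end{aligned}$$

The last expression is a test function for $v$ at the interior point $y$. Therefore $\mathcal H(q)\le0$ and

$$\alpha v(y)-g(y)\le\vartheta(y)\cdot q+\frac12\sum_{j=1}^kP(\sigma_j(y)). \tag{3.5}$$

We now replace $y$ by $z$. Choose $\xi=\sqrt\lambda\,\sigma_j(z)$ in (3.4). Since $|\sigma_j(y)-\sqrt\lambda\,\sigma_j(z)|\le cr$, we get

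$$P(\sigma_j(y))\le\lambda\,\sigma_j(z)\cdot X\sigma_j(z)+cr+cmr^2.$$

Also $|q|\le2mr$, so $|(\vartheta(y)-\vartheta(z))\cdot q|\le cmr^2$. Recall that $mr^2=2\delta$ and $r\le\delta$, and apply (3.2) to the left side of (3.5). We conclude that, for almost every $x\in B_r(\lambda z)$,

$$\mathcal H(q(x))\le0,\qquad\alpha v(z)-g(z)\le\vartheta(z)\cdot q(x)+\frac\lambda2\sum_{j=1}^k\sigma_j(z)\cdot X(x)\sigma_j(z)+c\delta. \tag{3.6}$$

*Step 3: averaging.* For every $e\in\mathbb R^d$,

$$Df(z)=\int q(x)\rho(\lambda z-x)\,dx,\qquad e\cdot D^2f(z)e\ge\lambda\int e\cdot X(x)e\;\rho(\lambda z-x)\,dx.$$

The identity follows by dominated convergence, since $\hat v$ is locally Lipschitz. The inequality is Fatou's lemma for the quotients $t^{-2}[\hat v(x+te)+\hat v(x-te)-2\hat v(x)]$, which are at least $-m|e|^2$ and converge almost everywhere to $e\cdot X(x)e$ as $t\to0$.

The coefficients in (3.6) do not depend on $x$, and $\mathcal H$ is convex. Integrating (3.6) against $\rho(\lambda z-x)\,dx$ therefore gives

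$$\mathcal H(Df(z))\le0,\qquad\alpha v(z)-g(z)\le-\mathcal Lf(z)+c\delta.$$

Together with Step 1, this proves (3.3). □

COROLLARY 3.1. *Every subsolution $v$ satisfies $v\le V$ on $\mathcal W$.*

PROOF. Combine Proposition 3.1 with Lemma 2.2. □

**4. Solvability.** The following inequality is all the dynamic programming that we need.

LEMMA 4.1. *For a reset control started at $x\in\mathcal W^o$ and any $t>0$,*

$$V(x)\le\mathbb E\big[Y_t+e^{-\alpha t}V(W_t)\big].$$

PROOF. Let $x_1,\dots,x_n\in\mathcal W$ be an $\varepsilon$-net of $\mathcal W$. Choose $U^i\in\mathcal A(x_i)$ with $J(x_i,U^i)\le V(x_i)+\varepsilon$, and denote the associated objects by $W^i,Z^i,Y^i,\{\mathcal G^i_s\}$. Work on the product of their probability spaces with that of the reset control. Let $\iota$ be the least $i$ with $|W_t-x_i|\le\varepsilon$.

Keep the reset control and its filtration on $[0,t)$. At time $t+s$, $s\ge0$, take as state, control and noise

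$$W^\iota_s,\qquad U_t+\varpi(x_\iota-W_t)+U^\iota_s,\qquad Z_t+Z^\iota_s,$$

and take the $\sigma$-field $\mathcal G_t\otimes\mathcal G^1_s\otimes\cdots\otimes\mathcal G^n_s$. The increments of each $Z^i$ after time $s$ are independent of this $\sigma$-field, which contains the events $\{\iota=i\}$. So the new noise is a Brownian motion for the new filtration. Equation (1.1) holds on each of these finitely many events, and $\mathcal U$ is closed under addition. The new control thus belongs to $\mathcal A(x)$.

Its total cost is $Y_t+e^{-\alpha t}[\kappa\cdot\varpi(x_\iota-W_t)+Y^\iota_\infty]$. Since $\iota$ is independent of the variables $Y^i_\infty$, (2.2) and Proposition 2.1 give

$$V(x)\le\mathbb E\big[Y_t+e^{-\alpha t}(c_0\varepsilon+V(x_\iota)+\varepsilon)\big]\le\mathbb E\big[Y_t+e^{-\alpha t}V(W_t)\big]+(2c_0+1)\varepsilon.$$

Let $\varepsilon\to0$. □

PROPOSITION 4.1. *$V$ is a subsolution.*

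PROOF. Let $\varphi\in C^2(\mathcal W^o)$, and let $V-\varphi$ attain its maximum over $\mathcal W^o$ at $x$. After adding a constant to $\varphi$, we may assume that the maximum is zero. For $u\in\mathcal U_1$ and small $\varepsilon>0$, (2.4) gives $\varphi(x)\le\varepsilon\kappa\cdot u+\varphi(x+\varepsilon Gu)$. Letting $\varepsilon\downarrow0$ shows that $\mathcal H(D\varphi(x))\le0$.

Fix $B=\overline{B_r(x)}\subset\mathcal W^o$. Take $f\in C^2(\mathbb R^d)$ equal to $\varphi+b|\cdot-x|^4$ on $B$, with $b>0$ so large that $f\ge f(x)+c_0r$ on $\partial B$. Use the reset control in $B$. Each jump costs at most $c_0r$ and lowers $f(W)$ by at least $c_0r$, so $A_t\le0$ in (2.3). Since $V\le f$ on $B$, Lemma 4.1 and (2.3) yield

$$f(x)=V(x)\le\mathbb E\big[Y_t+e^{-\alpha t}f(W_t)\big]\le f(x)-\mathbb E\int_0^te^{-\alpha s}\mathcal Ff(W_s)\,ds.$$

Cancel $f(x)$, divide by $t$ and let $t\downarrow0$. As $W$ is right continuous and $W_0=x$, bounded convergence gives $\mathcal F\varphi(x)=\mathcal Ff(x)\le0$. □

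PROPOSITION 4.2. *$V$ is a supersolution.*

PROOF. Suppose not. Then there are $x\in\mathcal W$ and $\varphi\in C^2(\mathcal W)$ with $\varphi\le V$, $\varphi(x)=V(x)$, $\mathcal F\varphi(x)<0$ and $\mathcal H(D\varphi(x))<0$. Put

$$\varphi_r=\varphi+r^4-|\cdot-x|^4.$$

By continuity, we can fix $r>0$ so small that $\mathcal F\varphi_r\le0$ and $\mathcal H(D\varphi_r)\le0$ on $\mathcal W\cap B_r(x)$. On the rest of $\mathcal W$ we have $\varphi_r\le V$.

We claim that the continuous function $v=V\vee\varphi_r$ is a subsolution. Let $\phi\in C^2(\mathcal W^o)$, and let $v-\phi$ attain its maximum over $\mathcal W^o$ at $y$. If $v(y)=V(y)$, then $V-\phi$ is also maximal at $y$, and Proposition 4.1 gives the required inequality. Otherwise $y\in B_r(x)$, $v(y)=\varphi_r(y)$, and $\varphi_r-\phi$ is maximal at $y$. Then $D\phi(y)=D\varphi_r(y)$ and $D^2\phi(y)\ge D^2\varphi_r(y)$, so the required inequality follows from those for $\varphi_r$.

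But $v(x)=V(x)+r^4$, which contradicts Corollary 3.1. □

**5. Uniqueness.**

PROOF OF THEOREM 2.1(ii). If (1.4) fails, then $\mathcal H\ge0$ and every continuous function is a supersolution. Since $V-1$ is a subsolution, it is a second constrained viscosity solution.

Now let $\mathcal H(q_1)<0$, and let $v$ be a constrained viscosity solution. Corollary 3.1 gives $v\le V$. By Propositions 4.1 and 3.1, $V$ is a uniform limit of classical subsolutions. It therefore suffices to prove $f\le v$ for every classical subsolution $f$.

Let $\ell(x)=q_1\cdot x-c$, with $c$ so large that $\mathcal F\ell\le0$ on $\mathcal W$. For $0<\theta<1$, the function $f_\theta=(1-\theta)f+\theta\ell$ satisfies $\mathcal Ff_\theta\le0$ and, by convexity, $\mathcal H(Df_\theta)<0$ on $\mathcal W$. Let $x$ minimize $v-f_\theta$ over $\mathcal W$. Since $\mathcal H(Df_\theta(x))<0$, the supersolution property forces

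$$0\le\mathcal Lf_\theta(x)+\alpha v(x)-g(x)=\mathcal Ff_\theta(x)+\alpha(v-f_\theta)(x)\le\alpha\min_{\mathcal W}(v-f_\theta).$$

Thus $f_\theta\le v$ on $\mathcal W$, and letting $\theta\downarrow0$ gives $f\le v$. □
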